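\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{A short proof that there is no quasi-symmetric $2$-$(33,15,35)$ design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harada recently proved that a quasi-symmetric $2$-$(33,15,35)$ design
cannot exist. We give a shorter, self-contained proof.
It uses one counting formula for the blocks and one character sum
over $(1,-1)$-vectors, which factors coordinate by coordinate.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $v$ points, and let $\cB$ be a family of
$k$-subsets of $X$, called blocks, where $2<k<v$.
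The pair $\cD=(X,\cB)$ is a \emph{$2$-$(v,k,\lambda)$ design} if any two
points lie together in exactly $\lambda$ blocks.
Each point then lies in $r=\lambda(v-1)/(k-1)$ blocks, and there are
$b=vr/k$ blocks in all.
The design is \emph{quasi-symmetric}, with \emph{intersection numbers}
$x<y$, if any two blocks share either $x$ or $y$ points and both values occur.

Neumaier~\cite{N} singled out four standard families of quasi-symmetric
designs. The remaining designs, up to complementation, are called
\emph{exceptional}, and their small feasible parameters are tabulated
in~\cite[Table~48.25]{S} and~\cite[Section~8.5.6]{BVM}.
Self-orthogonal codes are a standard means of eliminating entries from these
tables (see, e.g., \cite{C87}, \cite{C88} and~\cite{HMT}).
The open entry of~\cite{BVM} with the fewest points was recently
eliminated in this way.

\begin{thm}[Harada~\cite{H}]\label{main}
No $2$-$(33,15,35)$ design is quasi-symmetric.
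\end{thm}

The purpose of this note is to simplify the proof in~\cite{H}, which is the
only earlier one known to us.
That proof restricts the weights of the $(0,1)$-vectors in the dual of the
ternary code of the design, and then contradicts a MacWilliams-type identity.
We keep this plan and simplify both of its parts.
\begin{enumerate}
\item
In~\cite[Appendix~A]{H}, the identity is proved by differentiating a
generating polynomial, evaluating the result in $\ZZ[e^{2\pi i/3}]$ with the help of
congruences for the composition of a codeword, and translating the code.
We observe that, on $(1,-1)$-vectors, the function being summed
is the elementary symmetric polynomial of degree $32$.
The whole calculation then reduces to the
factorization~\eqref{eq:factor} below.
\item
In~\cite{H}, the weights $3$, $9$, $6$ and $12$ are excluded in turn, and the
last case depends on the other three and on a further lemma.
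We exclude weight $12$ directly by a packing argument, and weight $6$ follows
by averaging. The weights $3$ and $9$ need not be considered.
\end{enumerate}

\begin{rem}
The following ingredients are taken from~\cite{H}:
the use of the first two moments of block intersections, the two test vectors
in the proof of Lemma~\ref{lem:weights}, the identity of
Lemma~\ref{lem:identity} (stated there in terms of $(0,1)$-vectors, for codes
containing the all-ones vector) and the final comparison of signs.
Summing a character over a code is the classical way to prove
MacWilliams identities~\cite[Chapter~5]{MS}.
No result of~\cite{H} is assumed below.
\end{rem}

\section{Preliminaries}

This section fixes the notation.

\subsection{Ternary codes}

We write $\FF_3=\{0,1,-1\}$. An integer vector is read modulo $3$
whenever it is regarded as an element of $\FF_3^n$, and $\1$ is the
all-ones vector.
A \emph{ternary code} of length $n$ is a subspace $C\subseteq\FF_3^n$.
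Its \emph{dual} $C^\perp$ is taken with respect to
$u\cdot e=\sum_p u_pe_p$, and $C$ is \emph{self-orthogonal} if
$C\subseteq C^\perp$.
In that case $u\cdot u=0$ for $u\in C$, so the \emph{weight} of $u$,
that is, its number of nonzero entries, is a multiple of $3$.

Put $\omega=(-1+\sqrt{-3})/2$. For $e\in\FF_3^n$, the map
$u\mapsto\omega^{u\cdot e}$ is a character of $C$, and it is trivial
exactly when $e\in C^\perp$. Hence
\begin{equation}\label{eq:char}
 \sum_{u\in C}\omega^{u\cdot e}=
 \begin{cases}
  |C|&\text{if }e\in C^\perp,\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}

\subsection{A function on $(1,-1)$-vectors}

Let $n$ be odd, and let $\Omega=\{1,-1\}^n$.
For $e\in\Omega$ and a ternary code $C$ of length $n$, define the integers
\[
 f(e)=\sum_{p=1}^n\prod_{q\ne p}e_q
 \quad\text{and}\quad
 F(C)=\sum_{e\in C\cap\Omega}f(e).
\]
We have $f(-e)=f(e)$, because $n-1$ is even.
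Also, $f(e)=e_1\cdots e_n(e_1+\cdots+e_n)$, so
\begin{equation}\label{eq:f}
 f(e)=(-1)^w(n-2w)
 \quad\text{if $e$ has exactly $w$ entries equal to $-1$.}
\end{equation}

\section{Proof of Theorem~\ref{main}}

\subsection{The design and its ternary code}

Assume that $\cD=(X,\cB)$ is a quasi-symmetric $2$-$(33,15,35)$ design
on $X=\{1,\ldots,33\}$. Then $r=80$ and $b=176$.
Let $\chi_W$ be the characteristic vector of a subset $W\subseteq X$, and put
$z(W)=\sum_{p\in W}z_p$ for $z\in\ZZ^{33}$.

\begin{lem}\label{lem:count}
Let $z\in\ZZ^{33}$, $t=\sum_p z_p$ and $N=\sum_p z_p^2$.
For all integers $\alpha$ and $\beta$,
\begin{equation}\label{eq:count}
 \sum_{B\in\cB}(z(B)-\alpha)(z(B)-\beta)
 =45N+35t^2-80(\alpha+\beta)t+176\alpha\beta.
\end{equation}
\end{lem}

\begin{proof}
A point lies in $80$ blocks and a pair of points in $35$. Thus
$\sum_B z(B)=80t$ and $\sum_B z(B)^2=80N+35(t^2-N)$.
\end{proof}

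It is known that the intersection numbers must be $x=6$ and $y=9$;
we check this for completeness.
Apply~\eqref{eq:count} to the characteristic vector of a block, with
$(\alpha,\beta)=(x,y)$. The left-hand side is $(15-x)(15-y)$, and the
equation rearranges to
\[
 (237-35x)(35y-237)=2106=2\cdot3^4\cdot13.
\]
Both factors are positive since $x<y$. The first is therefore one of
$237$, $202$, $167$, $132$, $97$, $62$ and $27$, of which only $27$ divides $2106$.
Hence $x=6$ and $y=9$. In particular, no block is repeated.

Let $C(\cD)$ be the ternary code spanned by $\1$ and the vectors $\chi_B$
$(B\in\cB)$. It is self-orthogonal, because $33$, $15$, $6$ and $9$ are
multiples of $3$.

\subsection{Two excluded weights in $C(\cD)^\perp$}

\begin{lem}\label{lem:weights}
If $W\subseteq X$ and $\chi_W\in C(\cD)^\perp$, then $|W|\notin\{6,12\}$.
\end{lem}

\begin{proof}
By hypothesis, $|B\cap W|$ is a multiple of $3$ for every block $B$.

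Suppose that $|W|=12$. Fix a block $B_0$, and put $j=|B_0\cap W|$.
Apply~\eqref{eq:count} to $z=\chi_{B_0}-\chi_W$ with $(\alpha,\beta)=(0,3)$;
here $t=3$ and $N=27-2j$.
Every $z(B)$ is a multiple of $3$, so every term on the left is nonnegative.
Keeping only the term for $B_0$, we get
\[
 (15-j)(12-j)\le 90(9-j),
\]
which fails for $j=9$ and $j=12$.
Thus every block meets $W$ in $0$, $3$ or $6$ points.
Now~\eqref{eq:count} with $z=\chi_W$ and $(\alpha,\beta)=(3,6)$ reads
\[
 \sum_{B\in\cB}(|B\cap W|-3)(|B\cap W|-6)=108,
\]
so exactly $108/18=6$ blocks lie in the $21$-set $X\setminus W$.
Any two of them cover this set, since their union has at least $15+15-9=21$
points. Their complements in $X\setminus W$ are therefore six pairwise
disjoint $6$-subsets of a $21$-set, which is impossible.

Suppose that $|W|=6$. Since $\sum_B|B\cap W|=480<3\cdot176$, some block $B_0$
is disjoint from $W$. Then $\1-\chi_{B_0}-\chi_W\in C(\cD)^\perp$ is the
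characteristic vector of a $12$-set, which has just been excluded.
\end{proof}

\subsection{Identity for a self-orthogonal code}

\begin{lem}\label{lem:identity}
Let $n$ be an odd multiple of $3$, and let $C$ be a self-orthogonal ternary
code of length $n$. Then
\[
 |C|\,F(C^\perp)=-(-3)^{(n-1)/2}F(C).
\]
\end{lem}

\begin{proof}
Let $u\in C$. For each monomial of $f$, the sum over $\Omega$ splits into a
product over the coordinates:
\begin{equation}\label{eq:factor}
 \sum_{e\in\Omega}f(e)\,\omega^{u\cdot e}
 =\sum_{p=1}^n(\omega^{u_p}+\omega^{-u_p})
  \prod_{q\ne p}(\omega^{u_q}-\omega^{-u_q}).
\end{equation}
If $u\notin\Omega$, then $u$ has at least three zero entries, because its
weight and $n$ are multiples of $3$. Every product on the right then vanishes.
If $u\in\Omega$, then $\omega^{u_p}+\omega^{-u_p}=-1$ and
$\omega^{u_q}-\omega^{-u_q}=u_q\sqrt{-3}$, so the right-hand side equals
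$-(-3)^{(n-1)/2}f(u)$.
Summing~\eqref{eq:factor} over $u\in C$ and using~\eqref{eq:char} gives the
identity.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cD$ be as above, and write $C=C(\cD)$.
The vector of $\Omega$ that is equal to $-1$ exactly on a subset $W$ is
$\1+\chi_W$ modulo $3$.

We claim that $f(e)<0$ for every $e\in C^\perp\cap\Omega$ other than $\pm\1$.
Replacing $e$ by $-e$ if necessary, we may assume that the set $W$ on which
$e$ equals $-1$ has even size.
Since $\chi_W=e-\1$ lies in $C^\perp$, it is orthogonal to $\1$.
Thus $|W|$ is a positive multiple of $6$.
Lemma~\ref{lem:weights} gives $|W|\ge18$, and so $f(e)=33-2|W|<0$
by~\eqref{eq:f}.

Both $C$ and $C^\perp$ contain the two vectors $\pm\1$, at which $f=33$, and
the $176$ vectors $\1+\chi_B$ $(B\in\cB)$, at which $f=-3$.
By the claim, $F(C)$ and $F(C^\perp)$ are both at most $66-3\cdot176<0$.
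This contradicts the equality $|C|\,F(C^\perp)=-3^{16}F(C)$ of
Lemma~\ref{lem:identity}.
\end{proof}

\section{Other parameter sets}

We close with two open cases raised in~\cite{H}.
The factor $-(-3)^{(n-1)/2}$ in Lemma~\ref{lem:identity} is negative exactly
when $n\equiv9\pmod{12}$. As noted in~\cite{H}, the comparison of signs
therefore does not apply to a quasi-symmetric $2$-$(39,12,22)$ design.

It does apply to a quasi-symmetric $2$-$(45,18,34)$ design with intersection
numbers $6$ and $9$, whose blocks, together with $\1$, span a self-orthogonal
code $C$. The sums $F(C)$ and $F(C^\perp)$ cannot both be positive, whereas
$f(\1)>0$. Hence $f(e)<0$ for some $e\in C^\perp\cap\Omega$.
Choosing the sign of $e$ so that an odd number of its entries equal $-1$, we
see from~\eqref{eq:f} that some set of $3$, $9$, $15$ or $21$ points meets
every block in a multiple of $3$ points.
Excluding all such sets would settle this case, but we have not been able to
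do so.

\end{document}
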